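# The one-dimensional flat chain conjecture in metric spaces: a short proof by duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arroyo-Rabasa and Bouchitté proved that normal $1$-currents are dense in mass among the metric $1$-currents of a complete separable metric space exactly when each $1$-rectifiable subset is covered, up to an $\mathcal H^1$-null set, by countably many Lipschitz curves. We give a short, self-contained proof of this theorem. An explicit formula attaches a Lipschitz potential to each one-form. Testing the boundary of a current with this potential bounds the current by line integrals, and the Hahn–Banach and Riesz theorems turn the bound into a measure on curves. Both implications follow, without the Arens–Eells space, the Paolini–Stepanov decomposition or measurable selection.

**Keywords:** metric current, normal current, flat chain conjecture, Lipschitz curve, duality.

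**MSC (2020):** 49Q15 (primary), 28A75, 51F30 (secondary).

## 1. Introduction

The currents of Federer and Fleming [10] model oriented surfaces in $\mathbb R^d$ as functionals on differential forms. Ambrosio and Kirchheim [1] carried the theory to complete metric spaces by letting tuples of Lipschitz functions play the part of forms. In dimension one, a metric current acts on expressions $f\,d\pi$ with $f$ and $\pi$ Lipschitz, the basic example being integration along a curve. The best understood currents are the *normal* ones, whose boundary is a finite measure.

### 1.1. The flat chain conjecture

Ambrosio and Kirchheim asked whether metric $k$-currents in $\mathbb R^d$ are flat chains or, equivalently, limits in mass of normal currents. Schioppa [18] proved this for $k=1$, and shorter arguments are now available [14, 6]. The case $k=d$ follows from work of De Philippis and Rindler [8]. For the recent counterexamples in the intermediate dimensions, see the account in [7].

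In a general metric space the answer for $k=1$ depends on the supply of curves. It is positive in complete separable quasiconvex spaces, as shown independently by Arroyo-Rabasa and Bouchitté [3] and by Bate, Caputo, Takáč, Valentine and Wald [5]. The main theorem of [3], restated below as Theorem A, identifies the exact condition, called *curve rectifiability*.

The proof in [3] has three stages. First, the Arens–Eells space is used to complete a current to a cycle in an ambient Banach space. Next, the cycle is decomposed by the theorem of Paolini and Stepanov [15, 16], and the resulting curves are converted measurably into $SBV$-curves and then into fragments. Finally, von Neumann's selection theorem is used to assemble normal approximations of the fragments. The converse implication applies the Paolini–Stepanov theorem again.

### Main contributions

We prove Theorem A through inequalities of a single type:
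$$
|T(\omega)|\le C\,p_Y(\omega)+\varepsilon\, q(\omega)\qquad\text{for all one-forms }\omega. \tag{1.1}
$$
Here $q$ is the seminorm in duality with mass, and $p_Y(\omega)$ is the supremum of the integrals of $\omega$ along curves in $Y$ of length at most one.

**a) From the inequality to curves.** If $Y$ is compact, then (1.1) implies that $T$ is within $\varepsilon$ in mass of a superposition of curves in $Y$ (Lemma 5.1). This is a direct application of the Hahn–Banach and Riesz theorems.

**b) An explicit potential.** In a Banach space we obtain (1.1) by testing $\partial T$ with one function, defined as a supremum over finite chains of points (Lemma 4.1). Together with a), this replaces the first two stages above, including both uses of the Paolini–Stepanov theorem.

**c) No selection.** Inequalities of the form (1.1) can be integrated even if the approximations that produced them were not chosen measurably. This removes the selection theorem from the third stage.

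The filling theorems and the $SBV$-representation of [3] are of independent interest. We neither use nor reprove them.

### A note on related work

The short arguments of [6] for $\mathbb R^d$ and of [3, 5] for quasiconvex spaces depend on the surjectivity of $\partial$ onto the Arens–Eells space. For complete separable spaces this surjectivity is equivalent to quasiconvexity [5], so those arguments do not give Theorem A. One can shorten [3] by using the fragment representation of [5], but that representation also rests on the Arens–Eells space and on [16], and the selection step remains. We know of no other proof of Theorem A.

Several of our ingredients have precedents.

- Restricting curves of an ambient Banach space to $X$ is an idea of [3, 5]. The exhaustion argument and the approximation by finitely many intervals in Section 6 follow [3].
- Our potential is a discrete version of Mañé's action potential [13]. Combining such value functions with convex duality is familiar in Mather theory and optimal control; see [4, 19, 22]. For chains as substitutes for curves in metric analysis, see [9].
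- The compact space of $1$-Lipschitz curves appears in the proof of Smirnov's theorem [20, 17], where the measure is constructed from smooth flows. Finite sums of metric forms are put in duality with currents in [21].
- The outer measure argument in Section 6 is borrowed from the proof of Choquet's capacitability theorem [11, §30].

## 2. Definitions and statement of the results

Throughout, $X$ is a nonempty complete separable metric space.

### Basic definitions

A *metric $1$-current* on $X$ is a bilinear map $T:\operatorname{Lip}_b(X)\times\operatorname{Lip}(X)\to\mathbb R$ with the following properties.

1. *Finite mass:* $|T(f,\pi)|\le \operatorname{Lip}(\pi)\int|f|\,d\mu$ for some finite Borel measure $\mu$.
2. *Continuity:* $T(f,\pi_j)\to T(f,\pi)$ if $\pi_j\to\pi$ pointwise with bounded Lipschitz constants.
3. *Locality:* $T(f,\pi)=0$ if $\pi$ is constant on a neighborhood of $\{f\ne0\}$.

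The least such $\mu$ is denoted by $\|T\|$, and $\mathbf M(T)=\|T\|(X)$ is the *mass*. We say that $T$ is concentrated on a set if $\|T\|$ is. The *boundary* is the functional $\partial T(u)=T(1,u)$. The current is *normal* if $|\partial T(u)|\le\int|u|\,d\mu'$ for some finite Borel measure $\mu'$ and all $u\in\operatorname{Lip}_b(X)$; the least total mass of such a measure is $\mathbf M(\partial T)$. We write $\mathbf M_1(X)$ and $\mathbf N_1(X)$ for the spaces of currents and of normal currents.

A Lipschitz curve $\theta:[a,b]\to X$, whose length we denote by $\ell(\theta)$, defines the normal current
$$
[\![\theta]\!](f,\pi)=\int_a^b f(\theta(t))\,(\pi\circ\theta)'(t)\,dt .
$$

### 2.1. The characterization

A subset of $X$ is *$1$-rectifiable* if it is a Lipschitz image of a bounded subset of $\mathbb R$. Following [3], we call $X$ *curve rectifiable* if $\mathcal H^1$-almost all of each $1$-rectifiable subset lies in a countable union of images of Lipschitz curves in $X$. For instance, $[0,1]\cup[2,3]$ is curve rectifiable, while a Cantor set of positive length is not.

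**Theorem A** (Arroyo-Rabasa and Bouchitté [3, Theorem A]). *For a complete separable metric space $X$, the following are equivalent.*

1. *$X$ is curve rectifiable.*
2. *Every $T\in\mathbf M_1(X)$ is the limit in mass of a sequence in $\mathbf N_1(X)$.*

### 2.2. Superpositions of curves

Let $E$ be a separable Banach space. For a nonempty closed set $Y\subset E$, let $\Theta(Y)$ be the space of $1$-Lipschitz curves $[0,1]\to Y$ with the uniform distance. A finite signed Borel measure $\eta$ on $\Theta(Y)$ defines a normal current concentrated on $Y$ (see §3.2):
$$
N_\eta(f,\pi)=\int[\![\theta]\!](f,\pi)\,d\eta(\theta).
$$
The next statement is all the structure theory we need. It is a weak form of the results of [3, 5, 15, 16], and we prove it directly.

**Theorem B.** *Let $T\in\mathbf M_1(E)$ be concentrated on a nonempty compact set $K$.*

*a) For every $\varepsilon>0$ there is a finite signed Borel measure $\eta$ on $\Theta(E)$ with $\mathbf M(T-N_\eta)\le\varepsilon$.*

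*b) If $|\partial T(u)|\le C\|u\|_\infty$ for some $C$ and all $u\in\operatorname{Lip}_b(E)$, then $T=N_\eta$ for a finite signed Borel measure $\eta$ on $\Theta(K)$.*

### Organization

Section 3 collects standard facts, and Section 4 constructs the potential. Theorem B is proved in Section 5 and Theorem A in Section 6. Part b) of Theorem B is used for the implication $2\Rightarrow1$, and part a) for $1\Rightarrow2$.

## 3. Preliminaries

By the Kuratowski embedding, we regard $X$ as a closed subset of a separable Banach space $(E,|\cdot|)$. By McShane's theorem and truncation, a Lipschitz function from a subset of $E$ to $\mathbb R$ or to a closed interval extends to $E$ with the same target and the same Lipschitz constant.

### 3.1. Calculus with currents

We use the following basic facts from [1, §2 and Theorem 3.5]. The last is [1, Proposition 2.7].

- **(C1)** A current $T$ extends to bounded Borel functions $f$, with the same mass bound. For bounded Borel $g$, the formula $(T\llcorner g)(f,\pi)=T(gf,\pi)$ defines a current with $\|T\llcorner g\|\le|g|\,\|T\|$. We write $T\llcorner B$ for $T\llcorner\mathbf 1_B$.
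- **(C2)** For bounded Borel $f$, we have $T(f,\pi)=0$ if $\pi$ is constant on $\{f\neq0\}$.
- **(C3)** $T(1,fg)=T(f,g)+T(g,f)$ for bounded Lipschitz $f,g$.
- **(C4)** $\mathbf M(T)$ is the supremum of $\sum_i T(f_i,\pi_i)$ over finite families of Lipschitz functions with $\sum_i|f_i|\le1$ and $\operatorname{Lip}(\pi_i)\le1$.

Replacing $\pi$ by a McShane extension of $\pi|_B$ and using (C2), we get
$$
|T(\mathbf 1_B,\pi)|\le \operatorname{Lip}(\pi|_B)\,\|T\|(B)\qquad\text{for every Borel set }B. \tag{3.1}
$$
As usual, McShane's theorem and (C2) also identify $\mathbf M_1(X)$ with the currents on $E$ that are concentrated on $X$, preserving mass and normality. From now on all currents are currents on $E$.

### 3.2. Curves

For a Lipschitz curve $\theta:[a,b]\to E$ and a Borel set $A\subset[a,b]$, put
$$
[\![\theta;A]\!](f,\pi)=\int_A f(\theta(t))\,(\pi\circ\theta)'(t)\,dt .
$$
This is a current of mass at most $\operatorname{Lip}(\theta)\mathcal L^1(A)$, and $[\![\theta]\!]\llcorner F=[\![\theta;\theta^{-1}(F)]\!]$ for Borel $F\subset E$. The derivative of a real Lipschitz function vanishes almost everywhere on any set whose image is null. Applying this to $\pi\circ\theta$, and to $\pi\circ\theta-\pi\circ\tilde\theta$ for a second Lipschitz curve $\tilde\theta$, gives
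$$
[\![\theta;A]\!]=0\ \text{ if }\mathcal H^1(\theta(A))=0,
\qquad
[\![\theta;A]\!]=[\![\tilde\theta;A]\!]\ \text{ if }\theta=\tilde\theta\text{ on }A. \tag{3.2}
$$

The function $\theta\mapsto[\![\theta]\!](f,\pi)$ is bounded and continuous on $\Theta(E)$. Indeed, if $\theta_j\to\theta$, then $f\circ\theta_j\to f\circ\theta$ uniformly and $(\pi\circ\theta_j)'\to(\pi\circ\theta)'$ weakly-$*$ in $L^\infty$.

Hence $N_\eta$ is well defined. It is local, and it is continuous by dominated convergence. Its mass measure is at most the image of $|\eta|\otimes\mathcal L^1$ under $(\theta,t)\mapsto\theta(t)$. Its boundary is the finite measure $\int(\delta_{\theta(1)}-\delta_{\theta(0)})\,d\eta$, so it is normal. If $F\subset E$ is closed, then $\mathbf 1_F$ is a bounded pointwise limit of Lipschitz functions, and therefore
$$
(N_\eta\llcorner F)(f,\pi)=\int([\![\theta]\!]\llcorner F)(f,\pi)\,d\eta(\theta), \tag{3.3}
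$$
with a Borel integrand.

The following is a one-dimensional form of [12, Lemma 4].

**Lemma 3.1.** *Let $\sigma:[0,L]\to E$ be parametrized by arc length. Then $\mathcal H^1$-almost all of $\operatorname{im}\sigma$ is covered by countably many compact sets $S\subset\operatorname{im}\sigma$, each admitting a Lipschitz function $\psi:E\to[0,L]$ with $\sigma\circ\psi=\mathrm{id}$ on $S$.*

*Proof.* The metric derivative of $\sigma$ equals $1$ almost everywhere [2, Chapter 4]. So almost every $s\in[0,L]$ lies in one of the closed sets
$$
D_k=\{s:\ |\sigma(t)-\sigma(s)|\ge\tfrac12|t-s|\ \text{ for all }t\in[0,L]\text{ with }|t-s|<1/k\}.
$$
Write each $D_k$ as a finite union of compact sets $D$ of diameter less than $1/k$. Then $\sigma|_D$ has a $2$-Lipschitz inverse on $S=\sigma(D)$, and we let $\psi$ be an extension of that inverse. The remaining parameters form a null set, whose image is $\mathcal H^1$-null. ∎

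### 3.3. Two seminorms on forms

Let $\Omega$ be the algebraic tensor product $\operatorname{Lip}_b(E)\otimes\operatorname{Lip}(E)$. We write its elements as finite sums $\omega=\sum_i f_i\,d\pi_i$ and call them *forms*. Currents act linearly on forms by $T(\omega)=\sum_iT(f_i,\pi_i)$. Define the seminorms
$$
q(\omega)=\inf\ \sup_{x\in E}\sum_i|f_i(x)|\operatorname{Lip}(\pi_i),
\qquad
p_Y(\omega)=\sup_{\theta\in\Theta(Y)}|[\![\theta]\!](\omega)|,
$$
where the infimum runs over all representations of $\omega$. By the mass bound and (C4),
$$
\mathbf M(T)\ \text{ is the least }c\ge0\text{ such that }\ |T(\omega)|\le c\,q(\omega)\ \text{ for all }\omega\in\Omega. \tag{3.4}
$$
In particular $p_Y\le q$.

A Lipschitz curve $\theta$ in $Y$ can be cut into at most $1+\ell(\theta)$ pieces of length at most one. Each piece can be reparametrized as an element of $\Theta(Y)$ without changing its current. Thus
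$$
|[\![\theta]\!](\omega)|\le(1+\ell(\theta))\,p_Y(\omega). \tag{3.5}
$$

## 4. Potentials: an explicit construction

For a nonempty compact set $K\subset E$ and $0<r\le\infty$, let
$$
K_r=\{(1-t)x+ty:\ x,y\in K,\ |x-y|\le r,\ 0\le t\le1\}.
$$
These sets are compact, and they decrease to $K$ as $r\downarrow0$.

**Lemma 4.1** (Potentials). *Let $T\in\mathbf M_1(E)$ be concentrated on $K$. Let $0<r\le\infty$ and $\omega\in\Omega$, and set $p=p_{K_r}(\omega)$. Then there is a Lipschitz function $u:E\to[0,p]$ such that*
$$
|T(\omega)-\partial T(u)|\le p\,\mathbf M(T).
$$
*If $r=\infty$, then in addition $\operatorname{Lip}(u)\le2q(\omega)$.*

*Proof.* *Step 1. Definition of $u$.* Let $\omega(x,y)$ denote the integral of $\omega$ along the segment from $x$ to $y$. Then $\omega(y,x)=-\omega(x,y)$ and $|\omega(x,y)|\le q(\omega)|x-y|$. For $x\in K$ define
$$
u(x)=\sup\ \sum_{j=1}^n\Big(\omega(x_{j-1},x_j)-p\,|x_j-x_{j-1}|\Big),
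$$
where the supremum runs over all $n\ge0$ and all chains $x_0,\dots,x_n=x$ in $K$ with $|x_j-x_{j-1}|\le r$.

The chain with $n=0$ gives $u\ge0$. Any chain traces a polygonal curve in $K_r$, of length $\ell$ say, and by (3.5) its sum is at most $(1+\ell)p-p\ell=p$. Thus $0\le u\le p$.

Let $x,y\in K$ with $|x-y|\le r$. Appending $y$ to the chains that end at $x$ shows that $u(y)\ge u(x)+\omega(x,y)-p|x-y|$. Exchanging $x$ and $y$, we obtain
$$
|u(y)-u(x)-\omega(x,y)|\le p\,|x-y|. \tag{4.1}
$$
Hence $|u(y)-u(x)|\le2q(\omega)|x-y|$ for such pairs. For pairs with $|x-y|>r$ we have $|u(y)-u(x)|\le p\le(p/r)|x-y|$. So $u$ is Lipschitz on $K$, with constant at most $2q(\omega)$ if $r=\infty$. Extend it to a function $E\to[0,p]$ with the same constant.

*Step 2. The estimate.* Write $\omega=\sum_if_i\,d\pi_i$ and put $c=\sum_i\operatorname{Lip}(f_i)\operatorname{Lip}(\pi_i)$. Let $0<\delta<r$, let $B\subset K$ be a Borel set of diameter at most $\delta$, and let $z\in B$. For $x,y\in B$, the segment from $x$ to $y$ stays within distance $\delta$ of $z$. Therefore
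$$
\Big|\omega(x,y)-\sum_if_i(z)\big(\pi_i(y)-\pi_i(x)\big)\Big|\le c\delta\,|x-y|.
$$
Together with (4.1), this shows that $v=\sum_if_i(z)\pi_i-u$ is $(p+c\delta)$-Lipschitz on $B$. By linearity,
$$
(T\llcorner B)(\omega)-T(\mathbf 1_B,u)=T(\mathbf 1_B,v)+\sum_iT\big(\mathbf 1_B(f_i-f_i(z)),\pi_i\big).
$$
By (3.1) and (C1), the right-hand side is at most $(p+2c\delta)\|T\|(B)$ in absolute value. Sum over a finite partition of $K$ into such sets $B$, and let $\delta\to0$. ∎

## 5. Proof of the superposition theorem

### 5.1. From inequalities to measures on curves

**Lemma 5.1** (Duality). *Let $Y_1\supset Y_2\supset\cdots$ be nonempty closed subsets of $E$ such that each $Y_k$ is covered by finitely many closed balls of radius $1/k$, and let $Y=\bigcap_kY_k$. Suppose that $T\in\mathbf M_1(E)$ and $C,\varepsilon\ge0$ satisfy*
$$
|T(\omega)|\le C\,p_{Y_k}(\omega)+\varepsilon\,q(\omega)\qquad\text{for all }k\text{ and all }\omega\in\Omega .
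$$
*Then $\mathbf M(T-N_\eta)\le\varepsilon$ for some finite signed Borel measure $\eta$ on $\Theta(Y)$.*

The covering hypothesis is automatic when the sets $Y_k$ are compact.

*Proof.* Fix $\omega$ and choose $\theta_k\in\Theta(Y_k)$ with $|[\![\theta_k]\!](\omega)|\ge p_{Y_k}(\omega)-1/k$. For each $t$ the sequence $(\theta_k(t))$ is totally bounded, because all but finitely many of its terms lie in any given $Y_j$. By the Arzelà–Ascoli theorem, a subsequence of $(\theta_k)$ converges uniformly to an element of $\Theta(Y)$. Continuity of $\theta\mapsto[\![\theta]\!](\omega)$ gives $\inf_kp_{Y_k}(\omega)\le p_Y(\omega)$. Hence (1.1) holds.

The set $Y$ is closed and totally bounded, so $Y$ and $\Theta(Y)$ are compact. Each form defines a function $\hat\omega\in C(\Theta(Y))$ by $\hat\omega(\theta)=[\![\theta]\!](\omega)$, and $\|\hat\omega\|_\infty=p_Y(\omega)$. Equip $C(\Theta(Y))\times\Omega$ with the seminorm
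$$
(g,\omega)\mapsto C\|g\|_\infty+\varepsilon\,q(\omega).
$$
By (1.1), this seminorm dominates the linear functional $(\hat\omega,\omega)\mapsto T(\omega)$ on the subspace $\{(\hat\omega,\omega):\omega\in\Omega\}$. The Hahn–Banach theorem gives a dominated linear extension $\Lambda$ to the whole product. By the Riesz theorem, $\Lambda(g,0)=\int g\,d\eta$ for a finite signed Borel measure $\eta$ on $\Theta(Y)$. Then
$$
|T(\omega)-N_\eta(\omega)|=|\Lambda(\hat\omega,\omega)-\Lambda(\hat\omega,0)|=|\Lambda(0,\omega)|\le\varepsilon\,q(\omega),
$$
and (3.4) concludes the proof. ∎

### 5.2. Proof of Theorem B

*a)* We claim that there is a constant $C$ such that
$$
|\partial T(u)|\le\tfrac\varepsilon2\operatorname{Lip}(u)+C\|u\|_\infty\qquad\text{for all }u\in\operatorname{Lip}_b(E). \tag{5.1}
$$
Otherwise, after rescaling, there are functions $u_n$ with $\operatorname{Lip}(u_n)=1$ and
$$
\tfrac\varepsilon2+n\|u_n\|_\infty<|\partial T(u_n)|\le\mathbf M(T).
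$$
Then $u_n\to0$ uniformly while $|\partial T(u_n)|>\varepsilon/2$, which contradicts the continuity axiom.

Applying (5.1) to the potential of Lemma 4.1 with $r=\infty$ gives
$$
|T(\omega)|\le(\mathbf M(T)+C)\,p_{K_\infty}(\omega)+\varepsilon\,q(\omega).
$$
Now use Lemma 5.1 with $Y_k=K_\infty$ for all $k$.

*b)* Lemma 4.1 with $r=1/k$ gives
$$
|T(\omega)|\le(\mathbf M(T)+C)\,p_{K_{1/k}}(\omega).
$$
Now use Lemma 5.1 with $Y_k=K_{1/k}$ and $\varepsilon=0$. ∎

## 6. Proof of the characterization

We prove the two implications of Theorem A in turn.

### Density implies curve rectifiability

Call a Borel set $F\subset X$ *curve-null* if $\mathcal H^1(F\cap\operatorname{im}\theta)=0$ for every Lipschitz curve $\theta$ in $X$.

*Step 1. If $F$ is nonempty, compact and curve-null, then $N\llcorner F=0$ for every $N\in\mathbf N_1(X)$.*

We reduce to compact support by a cutoff. Choose compact sets $F_j$ with $F\subset F_j\subset X$ and $\|N\|(E\setminus F_j)\le4^{-j}$. Put
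$$
\chi_j=(1-2^j\operatorname{dist}(\cdot,F_j))^+,\qquad N_0=N,\qquad N_j=N_{j-1}\llcorner\chi_j\quad(j\ge1).
$$
For $u\in\operatorname{Lip}_b(E)$, the product rule (C3) gives
$$
\partial N_j(u)=\partial N_{j-1}(\chi_ju)-N_{j-1}(u,\chi_j).
$$
Since $\chi_j$ is constant on $F_j$, (C2) bounds the last term by $2^j4^{-j}\|u\|_\infty$ in absolute value. Iterating, we get $|\partial N_j(u)|\le(\mathbf M(\partial N)+1)\|u\|_\infty$ for all $j$. By dominated convergence, the same bound holds for the boundary of $N'=N\llcorner\prod_j\chi_j$.

The current $N'$ is concentrated on
$$
K=\{x\in X:\ \operatorname{dist}(x,F_j)\le2^{-j}\text{ for all }j\}.
$$
This set is closed and totally bounded, hence compact. Theorem B b) gives $N'=N_\eta$ for a measure $\eta$ on $\Theta(K)\subset\Theta(X)$. By (3.2), $[\![\theta]\!]\llcorner F=0$ for every $\theta\in\Theta(X)$. Each $\chi_j$ equals $1$ on $F$, so (3.3) yields $N\llcorner F=N'\llcorner F=0$.

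*Step 2. Conclusion.*

Assume that $\mathbf N_1(X)$ is dense in $\mathbf M_1(X)$. Restriction does not increase mass, so the conclusion of Step 1 then holds for every current in $\mathbf M_1(X)$.

A Lipschitz map from a bounded subset of $\mathbb R$ into $X$ extends to the closure of its domain, and then affinely across the gaps to a Lipschitz curve in $E$. It therefore suffices to cover $\mathcal H^1$-almost all of $\Gamma=X\cap\operatorname{im}\sigma$, where $\sigma:[0,L]\to E$ is parametrized by arc length.

Among countable unions $U$ of images of Lipschitz curves in $X$, choose one that maximizes $\mathcal H^1(\Gamma\cap U)$; the union of a maximizing sequence will do. Since $\mathcal H^1(\Gamma)<\infty$, maximality implies that $\Gamma\setminus U$ is curve-null.

Suppose that $\mathcal H^1(\Gamma\setminus U)>0$. By Lemma 3.1 and inner regularity, there are a compact set $F\subset\Gamma\setminus U$ with $\mathcal H^1(F)>0$ and a Lipschitz function $\psi:E\to[0,L]$ with $\sigma\circ\psi=\mathrm{id}$ on $F$. Let $A=\psi(F)$. Then $\sigma(A)=F$, and $\psi\circ\sigma=\mathrm{id}$ on $A$. The current $T=[\![\sigma;A]\!]$ is concentrated on $F\subset X$, and
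$$
T(\mathbf 1_F,\psi)=\int_A(\psi\circ\sigma)'\,dt=\mathcal L^1(A)\ge\mathcal H^1(F)>0 .
$$
This contradicts $T\llcorner F=0$. Hence $\mathcal H^1(\Gamma\setminus U)=0$, and $X$ is curve rectifiable.

### Curve rectifiability implies density

Assume now that $X$ is curve rectifiable.

*Step 1. A single curve.* We claim that for each $\theta\in\Theta(E)$ and $\delta>0$ there are a nonempty compact set $Y_\theta\subset X$ and a constant $C_\theta\ge0$ such that
$$
|([\![\theta]\!]\llcorner X)(\omega)|\le C_\theta\,p_{Y_\theta}(\omega)+\delta\,q(\omega)\qquad\text{for all }\omega\in\Omega. \tag{6.1}
$$

The set $X\cap\operatorname{im}\theta$ is $1$-rectifiable, so $\mathcal H^1$-almost all of it is covered by countably many Lipschitz curves in $X$. Apply Lemma 3.1 to their arc length parametrizations. This gives compact sets $S_1,S_2,\ldots\subset X$ covering $\mathcal H^1$-almost all of $X\cap\operatorname{im}\theta$. It also gives Lipschitz maps $\rho_j:E\to X$, of the form $\sigma\circ\psi$, with $\rho_j=\mathrm{id}$ on $S_j$.

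The sets $A_j=\theta^{-1}\big(S_j\setminus\bigcup_{i<j}S_i\big)$ are disjoint, and $\theta_j=\rho_j\circ\theta$ is a Lipschitz curve in $X$ that agrees with $\theta$ on $A_j$. By (3.2),
$$
[\![\theta]\!]\llcorner X=\sum_j[\![\theta;A_j]\!]=\sum_j[\![\theta_j;A_j]\!].
$$
The series converges in mass because $\sum_j\mathcal L^1(A_j)\le1$. Choose $n$ such that its tail after the $n$-th term has mass at most $\delta/2$. Then choose finite unions of intervals $J_1,\dots,J_n\subset[0,1]$ with
$$
\sum_{j\le n}\operatorname{Lip}(\theta_j)\,\mathcal L^1(A_j\triangle J_j)\le\delta/2 .
$$
The current $\sum_{j\le n}[\![\theta_j;J_j]\!]$ is within $\delta$ of $[\![\theta]\!]\llcorner X$ in mass. It is a finite sum of currents of Lipschitz curves in $X$. If $Y_\theta\subset X$ is a nonempty compact set containing these curves, then (3.4) and (3.5) give (6.1).

*Step 2. Uniformity over most curves.* Let $T\in\mathbf M_1(X)$ and $\varepsilon>0$. By inner regularity of $\|T\|$, it suffices to treat the case where $T$ is concentrated on a compact set. Theorem B a) gives a measure $\eta$ on $\Theta(E)$ with $\mathbf M(T-N_\eta)\le\varepsilon$. Since $T=T\llcorner X$, we also have
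$$
\mathbf M(T-N_\eta\llcorner X)\le\varepsilon. \tag{6.2}
$$
Put $m=|\eta|(\Theta(E))$ and $\delta=\varepsilon/(1+m)$. For every $\theta\in\Theta(E)$ choose $Y_\theta$ and $C_\theta$ as in (6.1). These choices need not be measurable.

For an arbitrary set $\mathcal A\subset\Theta(E)$, consider the outer measure
$$
\nu(\mathcal A)=\min\{|\eta|(\mathcal B):\ \mathcal B\supset\mathcal A\text{ Borel}\}.
$$
It is continuous along increasing sequences of arbitrary sets. Indeed, if $\mathcal B_n$ attains the minimum for the $n$-th set, then so does $\bigcap_{i\ge n}\mathcal B_i$, and these Borel sets increase with $n$. In particular, there is an integer $C$ such that $\mathcal A_0=\{\theta:C_\theta\le C\}$ satisfies $\nu(\mathcal A_0)>m-\varepsilon$.

Let $(x_i)$ be a dense sequence in $X$, and put
$$
U_{k,n}=\{x\in X:\ |x-x_i|\le1/k\text{ for some }i\le n\}.
$$
For fixed $k$ these closed sets increase with $n$, and each compact subset of $X$ lies in one of them. We can therefore choose $n_1,n_2,\dots$ successively so that
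$$
\mathcal A_k=\{\theta\in\mathcal A_{k-1}:\ Y_\theta\subset U_{k,n_k}\}\quad\text{satisfies}\quad\nu(\mathcal A_k)>m-\varepsilon .
$$
The sets $Y_k=\bigcap_{j\le k}U_{j,n_j}\subset X$ are closed, decrease with $k$, and contain $x_1$. Each $Y_k$ is covered by finitely many closed balls of radius $1/k$, and $Y_\theta\subset Y_k$ for all $\theta\in\mathcal A_k$.

*Step 3. Conclusion.* Fix $k$ and $\omega$. The set of curves $\theta\in\Theta(E)$ satisfying
$$
|([\![\theta]\!]\llcorner X)(\omega)|\le C\,p_{Y_k}(\omega)+\delta\,q(\omega)
$$
is Borel, and by (6.1) it contains $\mathcal A_k$. Its complement therefore has $|\eta|$-measure less than $\varepsilon$. On that complement we use the bound $|([\![\theta]\!]\llcorner X)(\omega)|\le q(\omega)$. Integrating, and using (3.3), (6.2) and $m\delta\le\varepsilon$, we obtain
$$
|T(\omega)|\le mC\,p_{Y_k}(\omega)+3\varepsilon\,q(\omega).
$$
Lemma 5.1 now gives a finite signed measure $\eta'$ on curves in $\bigcap_kY_k\subset X$ with $\mathbf M(T-N_{\eta'})\le3\varepsilon$. Since $N_{\eta'}\in\mathbf N_1(X)$ and $\varepsilon$ is arbitrary, Theorem A is proved. ∎

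## References

[1] L. Ambrosio and B. Kirchheim, *Currents in metric spaces*, Acta Math. 185 (2000), 1–80.

[2] L. Ambrosio and P. Tilli, *Topics on Analysis in Metric Spaces*, Oxford University Press, 2004.

[3] A. Arroyo-Rabasa and G. Bouchitté, *Structural properties of one-dimensional metric currents: SBV-representations, connectedness and the flat chain conjecture*, arXiv:2508.08212.

[4] V. Bangert, *Minimal measures and minimizing closed normal one-currents*, Geom. Funct. Anal. 9 (1999), 413–427.

[5] D. Bate, E. Caputo, J. Takáč, P. Valentine and P. Wald, *Structure of metric 1-currents: approximation by normal currents and representation results*, arXiv:2508.08017.

[6] P. Bouafia and T. De Pauw, *Another simple proof of the 1-dimensional flat chain conjecture*, arXiv:2603.29683.

[7] P. Bouafia and T. De Pauw, *Nuclear currents: a characterization of flat chains among metric currents via projective tensor products of Lipschitz-free spaces*, arXiv:2612.17258.

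[8] G. De Philippis and F. Rindler, *On the structure of $\mathcal A$-free measures and applications*, Ann. of Math. 184 (2016), 1017–1039.

[9] S. Eriksson-Bique, *Density of Lipschitz functions in energy*, Calc. Var. Partial Differential Equations 62 (2023).

[10] H. Federer and W. H. Fleming, *Normal and integral currents*, Ann. of Math. 72 (1960), 458–520.

[11] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[12] B. Kirchheim, *Rectifiable metric spaces: local structure and regularity of the Hausdorff measure*, Proc. Amer. Math. Soc. 121 (1994), 113–123.

[13] R. Mañé, *Lagrangian flows: the dynamics of globally minimizing orbits*, Bol. Soc. Brasil. Mat. 28 (1997), 141–153.

[14] A. Marchese and A. Merlo, *A simple proof of the 1-dimensional flat chain conjecture*, Adv. Calc. Var. 19 (2026), 61–69.

[15] E. Paolini and E. Stepanov, *Decomposition of acyclic normal currents in a metric space*, J. Funct. Anal. 262 (2012), 3358–3390.

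[16] E. Paolini and E. Stepanov, *Structure of metric cycles and normal one-dimensional currents*, J. Funct. Anal. 264 (2013), 1269–1295.

[17] A. Rodríguez-Arenas and J. Wengenroth, *Smirnov-decompositions of vector fields*, arXiv:2405.13406.

[18] A. Schioppa, *Metric currents and Alberti representations*, J. Funct. Anal. 271 (2016), 3007–3081.

[19] A. Siconolfi and A. Sorrentino, *Aubry–Mather theory on graphs*, arXiv:2102.11061.

[20] S. K. Smirnov, *Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows*, Algebra i Analiz 5 (1993), 206–238.

[21] J. Takáč, *Failure of Lang's flat chain conjecture and non-regularity of the prescribed Jacobian equation*, arXiv:2506.13718.

[22] R. Vinter, *Convex duality and nonlinear optimal control*, SIAM J. Control Optim. 31 (1993), 518–538.
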